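\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\wt}{\widetilde}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Top}{\operatorname{Top}}

\begin{document}

\title[Smooth versus topological almost concordance]{A short proof that smooth and topological almost concordance differ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nagel, Orson, Park and Powell showed that each closed oriented $3$--manifold other than $S^3$ contains infinitely many null homotopic knots that are topologically concordant, no two of which are smoothly concordant modulo local knotting. We give a short proof that treats all $3$--manifolds alike and needs no link diagrams or branched covers. A second argument extends the theorem to every free homotopy class of finite order that does not generate the fundamental group.
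\end{abstract}

\maketitle

\section{Introduction}

In this article we give a simpler proof of the main theorem of Nagel, Orson, Park and Powell~\cite[Theorem~A]{NOPP}, which compares smooth and topological concordance of knots in a $3$--manifold once local knotting is disregarded.

Throughout, $Y$ is a closed, connected, oriented $3$--manifold and $I=[0,1]$. Oriented knots in $Y$ are \emph{smoothly} (respectively \emph{topologically}) \emph{concordant} if they cobound a smooth (respectively locally flat) annulus in $Y\times I$. Knots $K,K'\subset Y$ are \emph{smoothly almost concordant} if $K$ is smoothly concordant to $K'\#L$ for some knot $L\subset S^3$. This is an equivalence relation.

\begin{theoremalph}[Nagel--Orson--Park--Powell]\label{thm:A}
If $Y\neq S^3$, then there are null homotopic knots $K_1,K_2,\dots$ in $Y$, each topologically concordant to the unknot, such that $K_n$ and $K_m$ are not smoothly almost concordant for $n\neq m$.
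\end{theoremalph}

Here is the idea. We bring two oppositely oriented strands of an unknot together along an essential loop, and tie both into a knot $J$ to obtain a knot $K_J$. If $K_J$ is concordant to $K_{J'}\#L$, we can measure the Ozsv\'ath--Szab\'o invariant $\tau(L)$ in two ways. In $Y$ a saddle move cancels the two strands, so $\tau(L)$ is bounded. In the universal cover the strands lie on different lifts and cannot cancel, so $\tau(L)=2\tau(J)-2\tau(J')$. Hence $\tau(J)-\tau(J')$ is bounded.

The proof is in Section~\ref{sec:null}. It uses the Poincar\'e conjecture, one topologically slice knot with $\tau\neq0$, and the fact, due to Hedden and Raoux~\cite{HR}, that the genus bound from $\tau$ holds in any thickened $3$--manifold. The last fact is a convenience. In Section~\ref{sec:finite} we do without it, using $\tau$ only in $S^3$, and prove the following generalisation of Theorem~\ref{thm:A}.

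\begin{theoremalph}\label{thm:B}
Let $x\in\pi_1(Y)$ have finite order, and suppose that $x$ does not generate $\pi_1(Y)$. Then each knot $K$ freely homotopic to $x$ is topologically concordant to infinitely many knots, no two of which are smoothly almost concordant.
\end{theoremalph}

\subsection*{Context for the results}

The term almost concordance is due to Celoria~\cite{Celoria}. Infinite families of almost concordance classes are constructed in \cite{Celoria,FNOP,Yildiz,Stees}, but those families are already distinct topologically.

The original proof of Theorem~\ref{thm:A} has two cases. If $\pi_1(Y)$ has an element of order greater than two, it finds a Bing double in the universal cover, moves it to $S^3$ by an embedding theorem of Boden and Nagel~\cite{BN}, and passes to a branched double cover, as in~\cite{CLR}, to obtain a rational concordance. The classification of finite $3$--manifold groups leaves only $\mathbb{R}P^3$, which is handled by a separate calculation with diagrams. Section~\ref{sec:null} uses none of these steps.

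Several of our ingredients are borrowed. Tying topologically slice knots into parallel strands and applying $\tau$ in a cover is the strategy of~\cite{NOPP}. Davis, Nagel, Park and Ray~\cite{DNPR} used the knots $J\#J^r$ and covering spaces to obstruct concordance in $S^1\times S^2$. Lemma~\ref{lem:tying}(1) is an instance of the principle of Cochran and Harvey~\cite{CH} that winding number zero satellite operations move knots a bounded distance. Band moves on a pair of lifts, which we use in Section~\ref{sec:finite}, appear in \cite[Section~4]{NOPP} for the class of order two in a lens space. What we add is to let the lifts be knotted, so that they determine $\tau(L)$, and to play this against a genus bound.

The authors of~\cite{NOPP} ask for infinite families in essential homotopy classes, and Theorem~\ref{thm:B} gives a partial answer. For the non-generating classes of a lens space, it improves the pairs of knots in \cite[Theorem~B]{NOPP} to infinite families. We do not treat the generating classes, nor the purely topological \cite[Theorem~C]{NOPP}.

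\section{The construction, its lifts, and the \texorpdfstring{$\tau$}{tau} invariant}\label{sec:basics}

Let $M$ be a connected, oriented $3$--manifold without boundary, possibly noncompact. A \emph{cobordism} between knots in $M$ is a compact, connected, oriented, smooth surface in $M\times I$ running from one to the other. A knot in $S^3$ determines a \emph{local} knot in $M$, contained in a ball, for which we use the same letter. The reverse of $J$ is written $J^r$.

\subsection{The construction}

\begin{definition}
A \emph{box} for a knot $K\subset M$ is a ball $B\subset M$, with an orientation preserving identification $B=D^2\times I$, that meets $K$ in the two \emph{strands} $\{\pm\frac12\}\times I$, one oriented upwards and one downwards. Given $J\subset S^3$, take a zero-framed ribbon that runs from the bottom of $B$ to the top, is tied in the knot $J$, and agrees with $[-\frac12,\frac12]\times I$ near its ends. Replace the strands by the two edges of this ribbon, and call the resulting knot $K_J$.
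\end{definition}

The change takes place in a ball, so $K_J$ is homotopic to $K$. Considered on its own, the upward strand acquires a connected summand $J$, and the downward strand a summand $J^r$. When forming $K_J\#L$ we always tie in $L$ outside $B$.

\begin{lemma}\label{lem:tying}
Let $K\subset M$ be a knot with a box, and let $J\subset S^3$ be a knot.
\begin{enumerate}
\item There is a genus one cobordism between $K$ and $K_J$.
\item If $J$ is topologically slice, then $K_J$ is topologically concordant to $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The strands are oppositely oriented, so cutting across the ribbon is an oriented saddle move on $K_J$. The two halves of the ribbon can then be retracted to the top and bottom of $B$. The resulting $2$--component link is therefore independent of $J$, and a second saddle move turns it into $K$.

(2) The knot $K_J$ is obtained from the split union of $K$ and two zero-framed, oppositely oriented parallel copies of $J$, by banding one copy to each strand. A locally flat slice disc for $J$ has a normal bundle \cite[Section~9.3]{FQ}, so the two copies bound disjoint locally flat discs. These discs and the trace of the band moves form the required annulus.
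\end{proof}

\subsection{Lifts}

Let $\wt Y$ be the universal cover of $Y$. A \emph{lift} of a knot or ball in $Y$ is a component of its preimage in $\wt Y$. Call a box $B$ for $K\subset Y$ \emph{essential} if, in every lift of $B$, the two strands belong to different lifts of $K$.

\begin{lemma}\label{lem:box}
A knot $K\subset Y$ with more than one lift has an essential box.
\end{lemma}

\begin{proof}
Join two different lifts of $K$ by a path. In general position, it projects to an embedded arc in $Y$ that meets $K$ only at its endpoints. Thicken the arc to a rectangle with two opposite sides on $K$, adding a half twist if necessary so that these sides are oppositely oriented. Thicken the rectangle to a box. The required condition holds in one lift of the box, and hence in all of its deck translates.
\end{proof}

\subsection{The \texorpdfstring{$\tau$}{tau} invariant}

Ozsv\'ath and Szab\'o~\cite{OS} associate an integer $\tau(J)$ to each knot $J\subset S^3$. It is additive under connected sum, satisfies $\tau(J^r)=\tau(J)$, and obeys
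\begin{equation}\label{eq:genus}
|\tau(J_0)-\tau(J_1)|\leq g
\end{equation}
whenever there is a genus $g$ cobordism between $J_0$ and $J_1$ in $S^3\times I$.

\begin{theorem}[Hedden--Raoux]\label{thm:HR}
Inequality~\eqref{eq:genus} also holds whenever there is a genus $g$ cobordism in $M\times I$ between the local knots $J_0,J_1\subset M$.
\end{theorem}

For closed $M$ this is \cite[Theorem~1]{HR}, applied to the product $M\times I$ and a nonzero class $\alpha\in\widehat{HF}(M,\mathfrak{s})$ with $c_1(\mathfrak{s})$ torsion. The Chern class and self-intersection terms in that theorem vanish, and the invariant $\tau_\alpha$ appearing there equals $\tau$ on local knots by additivity \cite[Section~2.2]{HR}. If $M$ is noncompact, take a compact connected $3$--dimensional submanifold containing the projection of the cobordism and balls around $J_0$ and $J_1$, and apply the closed case to its double.

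\begin{example}\label{ex:D}
Let $D$ be the untwisted positive Whitehead double of the right-handed trefoil. It has Alexander polynomial one, so is topologically slice \cite[Theorem~11.7B]{FQ}, and $\tau(D)=1$ by \cite[Theorem~1.4]{Hedden}. Thus the $n$--fold connected sum $nD$ is topologically slice and $\tau(nD)=n$.
\end{example}

\section{\texorpdfstring{$\Diff$ versus $\Top$}{Diff versus Top} for null homotopic knots}\label{sec:null}

Suppose that $Y\neq S^3$. By the Poincar\'e conjecture, proved by Perelman (see~\cite{MT}), $\pi_1(Y)$ is nontrivial. The unknot $K\subset Y$ therefore has more than one lift. Use Lemma~\ref{lem:box} to fix an essential box $B$ for $K$.

\begin{proposition}\label{prop:main}
If $K_J$ and $K_{J'}$ are smoothly almost concordant, then
\[|\tau(J)-\tau(J')|\leq1.\]
\end{proposition}

\begin{proof}
Let $C\subset Y\times I$ be a smooth concordance from $K_J$ to $K_{J'}\#L$.

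First work in $Y$. Lemma~\ref{lem:tying}(1) gives genus one cobordisms from $K$ to $K_J$, and from $K_{J'}\#L$ to $K\#L$. Placing $C$ between them gives a genus two cobordism from the unknot to the local knot $L$. By Theorem~\ref{thm:HR},
\[|\tau(L)|\leq2.\]

Now work in $\wt Y$. Each lift of $K$ is an unknot that covers $K$ once. It contains one upward and one downward strand, and these lie in different lifts of $B$ because $B$ is essential. So every lift of $K_J$ is the local knot $J\#J^r$, and every lift of $K_{J'}\#L$ is the local knot $J'\#(J')^r\#L$. Since $K_J$ is null homotopic, $C$ lifts to a concordance in $\wt Y\times I$ between two such knots. By Theorem~\ref{thm:HR} again,
\[2\tau(J)=2\tau(J')+\tau(L).\]
Together these prove the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $K_n$ be the knot $K_J$ with $J=2nD$. It is null homotopic, and it is topologically concordant to the unknot by Lemma~\ref{lem:tying}(2). Since $\tau(2nD)=2n$, Proposition~\ref{prop:main} shows that $K_n$ and $K_m$ are smoothly almost concordant only if $n=m$.
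\end{proof}

\section{\texorpdfstring{$\Diff$ versus $\Top$}{Diff versus Top} for classes of finite order}\label{sec:finite}

We now prove Theorem~\ref{thm:B}. This section uses neither Theorem~\ref{thm:HR} nor Section~\ref{sec:null}, so taking $K$ to be the unknot gives a second proof of Theorem~\ref{thm:A}. The cancellation of strands, which took place in $Y$ above, will now take place in a band sum of two lifts.

\subsection{Embedding in the \texorpdfstring{$3$}{3}--sphere}

The next lemma plays the role of \cite[Lemma~2.11]{BN}. Its proof is a classical compression argument, for which we claim no originality.

\begin{lemma}\label{lem:embed}
Every compact connected $3$--dimensional submanifold $N\subset\wt Y$ has an orientation preserving smooth embedding in $S^3$.
\end{lemma}

\begin{proof}
Orientations can be corrected by a reflection. We induct on the sum of the squares of the genera of the components of $\partial N$. If all components are spheres, then $N$ is simply connected by van Kampen's theorem, and capping off with balls gives $S^3$ by the Poincar\'e conjecture.

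Otherwise $\partial N$ is not $\pi_1$--injective in $\wt Y$. The loop theorem \cite[Chapters~4 and~6]{Hempel} gives an embedded disc $\Delta\subset\wt Y$ such that $\Delta\cap\partial N=\partial\Delta$ is essential in $\partial N$. Compressing along $\Delta$ lowers the sum. If $\Delta$ lies outside $N$, add a neighbourhood of it to $N$ and apply the inductive hypothesis.

If $\Delta$ lies inside $N$, cut along it to obtain $N'$, each component of which embeds in $S^3$ by induction. If $N'$ has two components, then $N$ is their boundary connected sum. If $N'$ is connected, then both copies of $\Delta$ lie on the same component of $\partial N'$. Indeed, if they did not, a loop in $N$ crossing $\Delta$ once would cross a closed surface in $\wt Y$ exactly once. So in this case $N$ is a boundary connected sum of $N'$ and a solid torus. In both cases $N$ embeds in $S^3\#S^3=S^3$.
\end{proof}

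\subsection{Proof of Theorem~\ref{thm:B}}

Let $P\cup Q\subset S^3$ be a $2$--component link. If $Z$ is any oriented band sum of $P$ and $Q$, we call
\[\delta=\tau(P)+\tau(Q)-\tau(Z)\]
a \emph{defect} of the link. Any defects of two smoothly concordant links differ by at most one. This follows from~\eqref{eq:genus}, since the concordance and the two bands form a genus one cobordism between the band sums.

Let $K$ represent $x$, and let $k$ be the order of $x$. The lifts of $K$ are circles that cover $K$ with degree $k$. They are indexed by the cosets of $\langle x\rangle$, so there is more than one, and we may fix an essential box $B$. Each lift of $K$ meets $2k$ lifts of $B$, in one strand each. For distinct lifts $P$ and $Q$ of $K$, let $c(P,Q)\leq 2k$ count the lifts of $B$ that meet both. Let $c\geq1$ be the largest value of $c(P,Q)$.

There is an integer $\gamma$ such that every lift of $K$, and every union of two lifts, bounds a connected Seifert surface in $\wt Y$ of genus at most $\gamma$. To see this, fix a lift $P_0$ and a Seifert surface $S$ for it. Up to deck transformations, every union of two lifts has the form $P_0\cup tP_0$ with $t\in\pi_1(Y)$. For all but finitely many $t$, the surfaces $S$ and $tS$ are disjoint and can be tubed together. For the remaining $t$, choose any connected Seifert surface.

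Put $J_n=(3\gamma+3)nD$ for $n\geq1$. By Lemma~\ref{lem:tying}(2), each $K_{J_n}$ is topologically concordant to $K$. Suppose that $n>m$ and that $C$ is a smooth concordance from $K_{J_n}$ to $K_{J_m}\#L$. We will derive a contradiction.

The preimage of $C$ in $\wt Y\times I$ is a disjoint union of concordances. Lifts of $K_{J_n}$ and of $K_{J_m}\#L$ correspond naturally to lifts of $K$. Choose lifts $P,Q$ of $K$ with $c(P,Q)=c$, and take the two lifted concordances that start at the corresponding lifts of $K_{J_n}$. Their other ends correspond to distinct lifts $P',Q'$ of $K$. This pair need not be a translate of $P,Q$, but $c':=c(P',Q')$ is at most $c$.

Choose a compact connected $3$--dimensional submanifold of $\wt Y$ containing
\begin{itemize}
\item the projections of the two concordances;
\item connected Seifert surfaces of genus at most $\gamma$ for $P$, $Q$, $P\cup Q$, $P'$, $Q'$ and $P'\cup Q'$;
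\item all lifts of $B$, and of the ball in which $L$ is tied, that meet $P$, $Q$, $P'$ or $Q'$.
\end{itemize}
By Lemma~\ref{lem:embed} we may regard it as a subset of $S^3$.

\begin{claim}
The links at the two ends have defects $\delta$ and $\delta'$ with
\[|\delta-2c\,\tau(J_n)|\leq c+3\gamma+1,\qquad |\delta'-2c'\tau(J_m)|\leq c'+3\gamma+1.\]
\end{claim}

We prove the second inequality; the first is proved in the same way, with $L$ trivial. Form a band sum $Z$ of $P'$ and $Q'$, using a band that misses the balls just listed. The Seifert surfaces and~\eqref{eq:genus} give $|\tau(P')|,|\tau(Q')|\leq\gamma$ and $|\tau(Z)|\leq\gamma+1$. So this defect of $P'\cup Q'$ is at most $3\gamma+1$ in absolute value.

Now tie in the copies of $L$ and $J_m$, one ball at a time. In a ball that meets the link in a single arc, we add the same connected summand to $Z$ and to one component, so the defect is unchanged. In each of the $c'$ shared boxes, $\tau$ of each component increases by $\tau(J_m)$, whereas $\tau(Z)$ changes by at most one, by Lemma~\ref{lem:tying}(1) and~\eqref{eq:genus}. This proves the claim.

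The two links are concordant in $S^3\times I$, so $|\delta-\delta'|\leq1$. Since $c'\leq c$ and $\tau(J_m)\geq0$, we obtain
\[2c(3\gamma+3)\leq 2c\,\tau(J_n)-2c'\tau(J_m)\leq 2c+6\gamma+3.\]
This says that $6\gamma(c-1)+4c\leq3$, which is impossible because $c\geq1$. \qed

\begin{thebibliography}{NOPP19}

\bibitem[BN17]{BN}
H.~U. Boden and M.~Nagel, \emph{Concordance group of virtual knots}, Proc. Amer. Math. Soc. \textbf{145} (2017), 5451--5461.

\bibitem[Cel18]{Celoria}
D.~Celoria, \emph{On concordances in $3$--manifolds}, J. Topol. \textbf{11} (2018), 180--200.

\bibitem[CH18]{CH}
T.~D. Cochran and S.~Harvey, \emph{The geometry of the knot concordance space}, Algebr. Geom. Topol. \textbf{18} (2018), 2509--2540.

\bibitem[CLR08]{CLR}
J.~C. Cha, C.~Livingston and D.~Ruberman, \emph{Algebraic and Heegaard--Floer invariants of knots with slice Bing doubles}, Math. Proc. Cambridge Philos. Soc. \textbf{144} (2008), 403--410.

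\bibitem[DNPR18]{DNPR}
C.~W. Davis, M.~Nagel, J.~Park and A.~Ray, \emph{Concordance of knots in $S^1\times S^2$}, J. Lond. Math. Soc. \textbf{98} (2018), 59--84.

\bibitem[FNOP19]{FNOP}
S.~Friedl, M.~Nagel, P.~Orson and M.~Powell, \emph{Satellites and concordance of knots in $3$--manifolds}, Trans. Amer. Math. Soc. \textbf{371} (2019), 2279--2306.

\bibitem[FQ90]{FQ}
M.~H. Freedman and F.~Quinn, \emph{Topology of $4$--manifolds}, Princeton University Press, 1990.

\bibitem[Hed07]{Hedden}
M.~Hedden, \emph{Knot Floer homology of Whitehead doubles}, Geom. Topol. \textbf{11} (2007), 2277--2338.

\bibitem[Hem76]{Hempel}
J.~Hempel, \emph{$3$--manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem[HR23]{HR}
M.~Hedden and K.~Raoux, \emph{Knot Floer homology and relative adjunction inequalities}, Selecta Math. \textbf{29} (2023); arXiv:2009.05462.

\bibitem[MT07]{MT}
J.~Morgan and G.~Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Mathematics Monographs 3, Amer. Math. Soc., 2007.

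\bibitem[NOPP19]{NOPP}
M.~Nagel, P.~Orson, J.~Park and M.~Powell, \emph{Smooth and topological almost concordance}, Int. Math. Res. Not. (2019); arXiv:1707.01147.

\bibitem[OS03]{OS}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. \textbf{7} (2003), 615--639.

\bibitem[Ste25]{Stees}
R.~Stees, \emph{Almost-concordance of knots in aspherical $3$--manifolds}, arXiv:2508.14638.

\bibitem[Yil18]{Yildiz}
E.~Z. Yildiz, \emph{A note on knot concordance}, Algebr. Geom. Topol. \textbf{18} (2018), 3119--3128.

\end{thebibliography}

\end{document}
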